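# A short proof of the limit theorems for sample autocovariances of long-memory time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorems of Horváth and Kokoszka (2008) on the Gaussian, stable and Rosenblatt limits of the sample autocovariances of a long-memory linear process. All the non-Gaussian cases follow from one limit theorem that requires only a finite variance. An elementary shift inequality used in its proof also gives the Gaussian case, together with Bartlett's formula.

## 1. Introduction

Inference for a long-memory time series usually starts from its sample autocovariances $\hat\gamma_h$. For a linear process with coefficients of order $j^{d-1}$, Horváth and Kokoszka (2008) found three types of behavior, extending work of Davis and Resnick (1986) and Hosking (1996). In the table, $\alpha\in(2,4)$ is the tail index of the innovations $Z_t$, and $a_N$ is roughly $N^{1/\alpha}$.

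| Conditions | Order of $\hat\gamma_h-\gamma_h$ | Limit |
|---|---|---|
| $\mathbf EZ^4<\infty$ and $d<1/4$ | $N^{-1/2}$ | Gaussian |
| heavy tails and $d<1/\alpha$ | $a_N^2/N$ | stable |
| $\mathbf EZ^4<\infty$ and $d>1/4$, or heavy tails and $d>1/\alpha$ | $N^{2d-1}$ | Rosenblatt |

Their proof treats the diagonal terms of $\hat\gamma_h$ by two different limit theorems for moving averages, one of which rests on point processes. For the off-diagonal terms it uses variance bounds in three ranges of $d$, a truncation of the innovations and two lemmas of Surgailis (1982). The Gaussian case has a further truncation argument. Spangenberg (2015), working in continuous time, simplifies the off-diagonal step by citing Propositions 14.3.2 and 14.3.3 of Giraitis, Koul and Surgailis (2012), but still treats the stable case separately. Related results are due to Vaičiulis (2003), Wu, Huang and Zheng (2010) and Zhang, Sin and Ling (2015).

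To explain our approach, let $\sigma^2$ be the variance of the innovations and put $\hat\sigma^2=N^{-1}\sum_{t=1}^NZ_t^2$. Write

$$N(\hat\gamma_h-\gamma_h)=\frac{\gamma_h}{\sigma^2}\,N(\hat\sigma^2-\sigma^2)+T_{N,h}.\tag{1.1}$$

The first term is a sum of i.i.d. variables. We show that for $d>1/4$, the remainder $T_{N,h}$ has a Rosenblatt limit at rate $N^{2d}$, whatever the tails of $Z$. The proof allows the constant in front of $j^{d-1}$ to be zero. We may therefore overstate $d$, and the same theorem then shows that $T_{N,h}$ is negligible in the stable case.

Thus the stable case needs no estimates of its own. Both limit theorems for the diagonal are replaced by the law of large numbers, and no truncation is required. The only limit theorems we quote are the classical ones for i.i.d. sums and for stationary martingale differences.

The individual tools have precedents. Lemma 4.1 is a form of the reduction to innovations of Phillips and Solo (1992). Its use in Proposition 5.1 is the martingale approximation of Hannan (1973), and the Gaussian limit is known under weaker conditions (Hannan (1976)). Lemma 4.2 is Surgailis's method of discrete multiple integrals, in the finite variance form of Giraitis, Koul and Surgailis (2012). Kernel convergence by domination appears in Bai and Taqqu (2014) and Spangenberg (2015); our two-sided majorant avoids the latter's case analysis. All of these steps are proved below. Our contribution is the finite variance theorem for $T_{N,h}$ and the reduction of the non-Gaussian cases to it.

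Notation is fixed in Section 2. Section 3 states the results and carries out the reduction. Two general lemmas are given in Section 4, and Section 5 completes the proofs.

## 2. Assumptions and notation

Let $Z_t$, $t\in\mathbb Z$, be independent copies of a random variable $Z$ with $\mathbf EZ=0$ and $0<\sigma^2=\mathbf EZ^2<\infty$. Let $X_t=\sum_{j\ge0}\psi(j)Z_{t-j}$, where

$$j^{1-d}\psi(j)\to C_d\quad(j\to\infty),\qquad 0<d<1/2.\tag{2.1}$$

Here $C_d$ is any real number, **zero included**. We put $\psi(j)=0$ for $j<0$ and define

$$\hat\gamma_h=\frac1N\sum_{t=1}^NX_tX_{t+h},\qquad \gamma_h=\gamma_{-h}=\sigma^2\sum_j\psi(j)\psi(j+h).$$

The largest lag $H$ is fixed, and $[y_h]$ stands for the vector $(y_0,\dots,y_H)$.

The heavy tail condition is

$$P[|Z|>x]=x^{-\alpha}L(x),\qquad 2<\alpha<4,\tag{2.2}$$

with $L$ slowly varying. Under (2.2), choose $a_N$ so that $NP[|Z|>a_Nx]\to x^{-\alpha}$ for $x>0$. Then $a_N=N^{1/\alpha+o(1)}$. With $b_N=\mathbf E[Z^2I\{|Z|\le a_N\}]$, the stable limit theorem for i.i.d. sums gives

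$$a_N^{-2}\sum_{t=1}^N(Z_t^2-b_N)\xrightarrow{d}S,$$

which defines the $(\alpha/2)$-stable variable $S$. By Karamata's theorem, $\mathbf E[Z^2I\{|Z|>a\}]\sim\frac{\alpha}{\alpha-2}a^2P[|Z|>a]$ as $a\to\infty$. (For these facts see Feller (1971), Chapters VIII and XVII.) Hence $Na_N^{-2}(\sigma^2-b_N)\to\alpha/(\alpha-2)$, and

$$Na_N^{-2}(\hat\sigma^2-\sigma^2)\xrightarrow{d}S-\frac{\alpha}{\alpha-2}.\tag{2.3}$$

Let $W$ be a standard Wiener process on the line, and let $W(A)$ be its increment over an interval $A$. Put $\Delta=\{(x,y):x<y\}$. Call a rectangle $A\times B$ *separated* if $A$ and $B$ are bounded intervals with $\sup A<\inf B$. Indicators of separated rectangles span a dense subspace of $L^2(\Delta)$. The double integral

$$J(f)=\int_{x<y}f(x,y)\,W(\mathrm dx)W(\mathrm dy)$$

is the linear isometry from $L^2(\Delta)$ into $L^2(P)$ that sends each such indicator to $W(A)W(B)$. For $1/4<d<1/2$, the Rosenblatt process at time 1 is

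$$U_d(1)=2J(f_d),\qquad f_d(x,y)=\int_0^1(v-x)_+^{d-1}(v-y)_+^{d-1}\,\mathrm dv.$$

Finally, we use the following theorem of Billingsley (1961), extended to vectors by the Cramér–Wold device. If $M_t$ is a stationary ergodic sequence of square integrable martingale differences, then $N^{-1/2}\sum_{t=1}^NM_t$ converges in distribution to a centered Gaussian vector with the covariance matrix of $M_0$.

## 3. Main results

We start with the remainder in (1.1), which equals $T_{N,h}=N(\hat\gamma_h-\gamma_h\hat\sigma^2/\sigma^2)$. No moment beyond the second is assumed.

**Theorem 3.1.** *If (2.1) holds with $1/4<d<1/2$, then*

$$N^{-2d}[T_{N,h}]\xrightarrow{d}\sigma^2C_d^2\,U_d(1)\,(1,\dots,1).$$

The proof is given in Section 5. The next two results are Theorems 3.1 and 3.3 of Horváth and Kokoszka (2008).

**Theorem 3.2.** *Assume (2.1) and (2.2).*

(a) *If $0<d<1/\alpha$, then*

$$Na_N^{-2}[\hat\gamma_h-\gamma_h]\xrightarrow{d}\Big(S-\frac{\alpha}{\alpha-2}\Big)\Big[\sum_{j\ge0}\psi(j)\psi(j+h)\Big].$$

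(b) *If $1/\alpha<d<1/2$, then*

$$N^{1-2d}[\hat\gamma_h-\gamma_h]\xrightarrow{d}\sigma^2C_d^2\,U_d(1)\,(1,\dots,1).\tag{3.1}$$

**Proof.** (a) Choose $\delta$ with $\max(d,1/4)<\delta<1/\alpha$. Condition (2.1) holds with $\delta$ in place of $d$ and with $C_\delta=0$. Theorem 3.1 therefore gives $T_{N,h}=o_P(N^{2\delta})=o_P(a_N^2)$. The claim follows from (1.1) and (2.3).

(b) By (2.3), the first term on the right of (1.1) is $O_P(a_N^2)=o_P(N^{2d})$. Since $d>1/\alpha>1/4$, Theorem 3.1 applies to the second. $\square$

The original statement also assumes that the two tails of $Z$ are balanced and has a side condition at $d=1/4$. Neither is needed.

**Theorem 3.3.** *Assume (2.1) and $\mathbf EZ^4=\eta\sigma^4<\infty$.*

(a) *If $0<d<1/4$, then $N^{1/2}[\hat\gamma_h-\gamma_h]\xrightarrow{d}[G_h]$, a centered Gaussian vector with*

$$\mathbf E[G_hG_{h'}]=(\eta-3)\gamma_h\gamma_{h'}+\sum_{k=-\infty}^\infty(\gamma_k\gamma_{k-h+h'}+\gamma_{k+h'}\gamma_{k-h}).\tag{3.2}$$

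(b) *If $1/4<d<1/2$, then (3.1) holds.*

**Proof.** Part (a) follows from Proposition 5.1. In (b), the first term on the right of (1.1) is $O_P(N^{1/2})=o_P(N^{2d})$, and Theorem 3.1 applies to the second. $\square$

## 4. Auxiliary lemmas

It remains to prove Theorem 3.1 and Theorem 3.3(a). Replacing $(Z,\psi)$ by $(Z/\sigma,\sigma\psi)$ leaves $X_t$, $T_{N,h}$, $\eta$ and $\sigma C_d$ unchanged, so **from now on $\sigma=1$**. The products $Z_kZ_l$, $k<l$, are then orthonormal. We write $\|\cdot\|_p$ for the norm of $L^p(P)$ and $\|f\|$ for the norm of $L^2(\Delta)$.

The first lemma bounds the cost of shifting a stationary sequence inside a partial sum.

**Lemma 4.1.** *Let $p\ge1$. For each $j\in\mathbb Z$, let $\{\xi_t^{(j)},t\in\mathbb Z\}$ be stationary, and suppose that $\sum_j\|\xi_0^{(j)}\|_p<\infty$. Then*

$$\Big\|\sum_{t=1}^N\sum_j\xi^{(j)}_{t-j}-\sum_{t=1}^N\sum_j\xi^{(j)}_t\Big\|_p\le2\sum_j\Big\|\sum_{t=1}^{|j|\wedge N}\xi^{(j)}_t\Big\|_p.$$

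**Proof.** After cancellation, $\sum_{t=1}^N(\xi^{(j)}_{t-j}-\xi^{(j)}_t)$ is the difference of two sums of $|j|\wedge N$ consecutive terms. Apply stationarity and the triangle inequality. $\square$

The second lemma concerns a discrete version of $J$. Put $I_k=((k-1)/N,k/N]$ and

$$J_N(f)=N\sum_{k<l}Z_kZ_l\iint_{I_k\times I_l}f.$$

**Lemma 4.2.** *For every $f\in L^2(\Delta)$, we have $\|J_N(f)\|_2\le\|f\|$ and $J_N(f)\xrightarrow{d}J(f)$.*

**Proof.** By orthonormality and the Cauchy–Schwarz inequality,

$$\|J_N(f)\|_2^2=\sum_{k<l}\Big(N\iint_{I_k\times I_l}f\Big)^2\le\sum_{k<l}\iint_{I_k\times I_l}f^2\le\|f\|^2.$$

For a bounded interval $A$, let $W_N(A)=N^{1/2}\sum_k|I_k\cap A|\,Z_k$, where $|\cdot|$ denotes length. This differs from $N^{-1/2}\sum_{k/N\in A}Z_k$ in at most two terms, each $O_P(N^{-1/2})$. By the central limit theorem, $W_N(A)\xrightarrow{d}W(A)$ jointly for finitely many intervals.

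If $A\times B$ is separated, then $J_N(\mathbf 1_{A\times B})=W_N(A)W_N(B)$ as soon as $1/N<\inf B-\sup A$. Hence $J_N(g)\xrightarrow{d}J(g)$ for every finite linear combination $g$ of such indicators. For any bounded 1-Lipschitz function $\phi$, it follows that

$$\limsup_{N\to\infty}|\mathbf E\phi(J_N(f))-\mathbf E\phi(J(f))|\le2\|f-g\|.$$

The right-hand side can be made arbitrarily small. $\square$

## 5. Proofs

Fix $h\ge0$, and let $K$ denote constants that depend only on $\psi$, $d$, $h$ and the law of $Z$. By (2.1),

$$|\psi(j)|+|\psi(j+h)|\le K(1+|j|)^{d-1}\qquad\text{for all }j\in\mathbb Z.\tag{5.1}$$

With $c(i,j)=\psi(i)\psi(j+h)+\psi(i+h)\psi(j)$, we have

$$X_tX_{t+h}-\gamma_h=\sum_j\psi(j)\psi(j+h)(Z_{t-j}^2-1)+\sum_{k<l}c(t-k,t-l)Z_kZ_l.\tag{5.2}$$

The first series converges absolutely in $L^1$, and the second is an orthogonal series in $L^2$. The identity follows by multiplying partial sums of $X_t$ and $X_{t+h}$, since their products converge in $L^1$.

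We deal with the Gaussian case first.

**Proposition 5.1.** *Assume (2.1) with $d<1/4$, and let $\mathbf EZ^4=\eta<\infty$. Put*

$$M_{t,h}=\gamma_h(Z_t^2-1)+Z_t\sum_{n\ge1}(\gamma_{n-h}+\gamma_{n+h})Z_{t-n}.$$

*Then $\|N(\hat\gamma_h-\gamma_h)-\sum_{t=1}^NM_{t,h}\|_2=o(N^{1/2})$, and $N^{-1/2}\sum_{t=1}^N[M_{t,h}]\xrightarrow{d}[G_h]$.*

**Proof.** Group the terms of (5.2) according to their most recent innovation. This gives $X_tX_{t+h}-\gamma_h=\sum_j\xi^{(j)}_{t-j}$, where

$$\xi^{(j)}_t=\psi(j)\psi(j+h)(Z_t^2-1)+Z_t\sum_{n\ge1}c(j+n,j)Z_{t-n}.$$

For each $j$, these are stationary, square integrable martingale differences for the natural filtration of $\{Z_t\}$. They vanish if $j<-h$. For $j\ge1$, (5.1) gives

$$\|\xi_0^{(j)}\|_2\le Kj^{2d-2}+Kj^{d-1}\Big(\sum_{i>j}i^{2d-2}\Big)^{1/2}\le Kj^{2d-3/2},$$

which is summable because $d<1/4$.

Thus $\sum_j\xi_t^{(j)}$ converges in $L^2$. Since $\sum_jc(j+n,j)=\gamma_{n-h}+\gamma_{n+h}$, its sum is $M_{t,h}$. (Taking $h=0$ shows in particular that $\sum_n\gamma_n^2<\infty$.) By Lemma 4.1, orthogonality of martingale differences and dominated convergence,

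$$N^{-1/2}\Big\|N(\hat\gamma_h-\gamma_h)-\sum_{t=1}^NM_{t,h}\Big\|_2\le2\sum_j\|\xi_0^{(j)}\|_2\Big(\frac{|j|}{N}\wedge1\Big)^{1/2}\to0.$$

The vectors $[M_{t,h}]$ are martingale differences. They are stationary and ergodic, being a fixed function of the shifted i.i.d. sequence. Billingsley's theorem applies, and only the covariance remains to be found.

The sequence $g_n(h)=\gamma_{n-h}+\gamma_{n+h}$ is even in $n$, and $g_0(h)=2\gamma_h$. The variables $Z_0^2-1$ and $Z_0Z_{-n}$, $n\ge1$, are orthogonal. Therefore

$$\mathbf E[M_{0,h}M_{0,h'}]=(\eta-1)\gamma_h\gamma_{h'}+\sum_{n\ge1}g_n(h)g_n(h')=(\eta-3)\gamma_h\gamma_{h'}+\frac12\sum_{n\in\mathbb Z}g_n(h)g_n(h').$$

By the symmetry $n\mapsto-n$, the last term equals $\sum_{n\in\mathbb Z}(\gamma_{n+h}+\gamma_{n-h})\gamma_{n+h'}$, which is the series in (3.2). $\square$

For the rest of the section, $Z$ need only have a finite variance. Summing (5.2) over $t$ gives $N(\hat\gamma_h-\gamma_h)=D_{N,h}+R_{N,h}$, where

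$$D_{N,h}=\sum_{t=1}^N\sum_j\psi(j)\psi(j+h)(Z_{t-j}^2-1),\qquad R_{N,h}=\sum_{k<l}Z_kZ_l\sum_{t=1}^Nc(t-k,t-l).$$

With $V_n=\sum_{t=1}^n(Z_t^2-1)$, we thus have

$$T_{N,h}=(D_{N,h}-\gamma_hV_N)+R_{N,h}.\tag{5.3}$$

**Lemma 5.1.** *Under (2.1), $\|D_{N,h}-\gamma_hV_N\|_1=o(N^{2d})$.*

**Proof.** Let $\varepsilon>0$. By the law of large numbers in $L^1$, there is a constant $K_\varepsilon$ such that $\|V_n\|_1\le K_\varepsilon+\varepsilon n$ for all $n$. Apply Lemma 4.1 with $p=1$ and $\xi_t^{(j)}=\psi(j)\psi(j+h)(Z_t^2-1)$. By (5.1),

$$\|D_{N,h}-\gamma_hV_N\|_1\le K\sum_{j\ge1}j^{2d-2}\big(K_\varepsilon+\varepsilon(j\wedge N)\big)\le K(K_\varepsilon+\varepsilon N^{2d}),$$

because $0<2d<1$. Divide by $N^{2d}$, let $N\to\infty$, and then let $\varepsilon\to0$. $\square$

**Lemma 5.2.** *If (2.1) holds with $d>1/4$, then $f_d\in L^2(\Delta)$ and $\|N^{-2d}R_{N,h}-2C_d^2J_N(f_d)\|_2\to0$.*

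**Proof.** Define

$$\varphi_N(x,y)=\int_0^1N^{2-2d}\,c\big(\lceil Nv\rceil-\lceil Nx\rceil,\ \lceil Nv\rceil-\lceil Ny\rceil\big)\,\mathrm dv.$$

On $I_k\times I_l$ this equals $N^{1-2d}\sum_{t=1}^Nc(t-k,t-l)$, so $N^{-2d}R_{N,h}=J_N(\varphi_N)$. By the inequality in Lemma 4.2, it suffices to show that $\varphi_N\to2C_d^2f_d$ in $L^2(\Delta)$.

Let $v\ne x$ and $j=\lceil Nv\rceil-\lceil Nx\rceil$, so that $|j-N(v-x)|\le1$. By (2.1), both $N^{1-d}\psi(j)$ and $N^{1-d}\psi(j+h)$ tend to $C_d(v-x)_+^{d-1}$. By (5.1), both are at most $K|v-x|^{d-1}$ in absolute value, since $1+|j|\ge N|v-x|$. Hence, for $v\notin\{x,y\}$, the integrand defining $\varphi_N$ tends to $2C_d^2(v-x)_+^{d-1}(v-y)_+^{d-1}$ and is dominated by $K|v-x|^{d-1}|v-y|^{d-1}$.

The function

$$F(x,y)=\int_0^1|v-x|^{d-1}|v-y|^{d-1}\,\mathrm dv$$

is finite for $x\ne y$. Dominated convergence gives $\varphi_N\to2C_d^2f_d$ pointwise on $\Delta$, and we have $|\varphi_N|\le KF$ and $0\le f_d\le F$.

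Let $\beta=\int_{\mathbb R}|x|^{d-1}|1-x|^{d-1}\,\mathrm dx$, which is finite because $0<d<1/2$. By Tonelli's theorem and scaling,

$$\iint_{\mathbb R^2}F^2=\int_0^1\!\!\int_0^1\Big(\int_{\mathbb R}|u-x|^{d-1}|v-x|^{d-1}\,\mathrm dx\Big)^2\mathrm du\,\mathrm dv=\beta^2\int_0^1\!\!\int_0^1|u-v|^{4d-2}\,\mathrm du\,\mathrm dv.$$

This is finite because $d>1/4$. A second application of dominated convergence proves the lemma. $\square$

**Proof of Theorem 3.1.** By (5.3) and Lemmas 5.1 and 5.2,

$$N^{-2d}T_{N,h}=2C_d^2J_N(f_d)+o_P(1),\qquad h=0,\dots,H.$$

The leading term does not depend on $h$. By Lemma 4.2, it converges in distribution to $2C_d^2J(f_d)=C_d^2U_d(1)$. $\square$

## References

Bai, S. and Taqqu, M.S. (2014). Generalized Hermite processes, discrete chaos and limit theorems. *Stochastic Process. Appl.* **124** 1710–1739.

Billingsley, P. (1961). The Lindeberg–Lévy theorem for martingales. *Proc. Amer. Math. Soc.* **12** 788–792.

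Davis, R.A. and Resnick, S.I. (1986). Limit theory for the sample covariance and correlation functions of moving averages. *Ann. Statist.* **14** 533–558.

Feller, W. (1971). *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. New York: Wiley.

Giraitis, L., Koul, H.L. and Surgailis, D. (2012). *Large Sample Inference for Long Memory Processes*. London: Imperial College Press.

Hannan, E.J. (1973). Central limit theorems for time series regression. *Z. Wahrsch. Verw. Gebiete* **26** 157–170.

Hannan, E.J. (1976). The asymptotic distribution of serial covariances. *Ann. Statist.* **4** 396–399.

Horváth, L. and Kokoszka, P. (2008). Sample autocovariances of long-memory time series. *Bernoulli* **14** 405–418.

Hosking, J.R.M. (1996). Asymptotic distributions of the sample mean, autocovariances, and autocorrelations of long-memory time series. *J. Econometrics* **73** 261–284.

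Phillips, P.C.B. and Solo, V. (1992). Asymptotics for linear processes. *Ann. Statist.* **20** 971–1001.

Spangenberg, F. (2015). Limit theorems for the sample autocovariance of a continuous-time moving average process with long memory. arXiv:1502.04851.

Surgailis, D. (1982). Zones of attraction of self-similar multiple integrals. *Lithuanian Math. J.* **22** 327–340.

Vaičiulis, M. (2003). Convergence of sums of Appell polynomials with infinite variance. *Lithuanian Math. J.* **43** 67–82.

Wu, W.B., Huang, Y. and Zheng, W. (2010). Covariances estimation for long-memory processes. *Adv. in Appl. Probab.* **42** 137–157.

Zhang, R.-M., Sin, C.-Y. and Ling, S. (2015). On functional limits of short- and long-memory linear processes with GARCH(1,1) noises. *Stochastic Process. Appl.* **125** 482–512.
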